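# Chudnovsky's bound for very general points from one symmetric polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouli, Mantero and Xie proved Chudnovsky's conjecture for any number of very general points in projective space. We give a one-page proof from first principles. It rests on the fact that a nonzero symmetric polynomial of degree at most $D$ in each variable vanishes to order at most $D$ at a point with distinct coordinates. The proof uses no induction, no limit and no reduction modulo $p$, and it is the same in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field and let $N,n\ge 1$. For a set $X$ of $n$ distinct points in $\mathbb P^N_k$, the symbolic powers of its ideal are
$$I_X^{(m)}=\bigcap_{p\in X}I(p)^m .$$
Write $\alpha(I)$ for the least degree of a nonzero form in a homogeneous ideal $I$. Chudnovsky [Ch] conjectured, over $\mathbb C$, that for all $m\geq 1$
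$$\frac{\alpha(I_X^{(m)})}{m}\ \ge\ \frac{\alpha(I_X)+N-1}{N}. \tag{C}$$

We use the definitions of [FMX]. A property holds for $n$ *very general* points if it holds on a nonempty countable intersection of dense open subsets of the Chow variety of effective $0$-cycles of degree $n$ in $\mathbb P^N_k$. The $n$ *generic* points are the points $[z_{i0}:\dots:z_{iN}]\in\mathbb P^N_{k(z)}$, $1\le i\le n$, where the $z_{ij}$ are indeterminates.

**Theorem.** *For every $N$ and $n$, inequality (C) holds simultaneously for all $m\ge1$ for $n$ very general points of $\mathbb P^N_k$. It also holds for the $n$ generic points.*

In characteristic $0$ this is the main theorem of Fouli, Mantero and Xie [FMX, Theorem 2.8], together with its generic version [FMX, Theorem 2.7].

### Previous results

Chudnovsky [Ch] proved (C) in the complex plane. Dumnicki and Tutaj-Gasińska [DT] proved it for at least $2^N$ very general points. Independently, [FMX] treated any number of very general points by specializing to a star configuration. The underlying estimate for star configurations is due to Bocci and Harbourne [BH, Lemma 2.4.1]. For general points, (C) was proved by Bisui, Grifo, Hà and Nguyễn [BGHN] when $n$ is large, and by Bisui and Nguyễn [BN] for all $n$.

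The strongest results date from 2026. Hà and Sivakumar [HS] proved (C), and Demailly's generalization of it, for every finite set of points in characteristic $0$. Their proof reduces modulo $p$ and uses the Frobenius map. Dinh and Hà [DH] gave a second Frobenius proof, through apolarity. Pokora and Szemberg [PS] treated positive characteristic.

### What is new

The contribution of this note is the proof. The lower bound is obtained by multiplying copies of the given polynomial into one symmetric polynomial, and then comparing its order of vanishing with its degree in a single variable. Chudnovsky's constant arises from the ratio
$$\frac{\text{number of factors}}{\text{number of factors containing that variable}}=\binom sN\Big/\binom{s-1}{N-1}=\frac sN .$$
To my knowledge this argument is new.

The idea of testing on a star configuration comes from [FMX], and the equal-multiplicity case of the Proposition below recovers the estimate of [BH] for our configuration. No result of these or any other papers is used. Unlike [HS] and [DH], we do not treat arbitrary sets of points. Section 3 compares the proofs.

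## 2. The proof

For a nonzero polynomial $g$ and a point $a$, let $\operatorname{ord}_a g$ be the least degree of a term of $g(a+y)$. Orders add under multiplication. If $\varphi$ is a polynomial map and $g\circ\varphi\neq0$, then $\operatorname{ord}_a(g\circ\varphi)\ge\operatorname{ord}_{\varphi(a)}g$.

Let $s\ge N$, and fix a point $c=(c_1,\dots,c_s)\in k^s$ with distinct coordinates.

**Lemma.** *If $\Phi\in k[t_1,\dots,t_s]$ is nonzero, symmetric, and of degree at most $D$ in each variable, then $\operatorname{ord}_c\Phi\le D$.*

*Proof.* Let $V$ be the space of symmetric polynomials of degree at most $D$ in each variable. The orbit sums of the monomials $t^\lambda$ with $D\ge\lambda_1\ge\dots\ge\lambda_s\ge0$ form a basis of $V$, so $\dim V=\binom{D+s}{s}$.

Put $u_j=\prod_{i=1}^s(t_i-c_j)$. The $\binom{D+s}{s}$ products $u^\beta=u_1^{\beta_1}\cdots u_s^{\beta_s}$ with $|\beta|\le D$ lie in $V$. Since the $c_i$ are distinct, $u_j$ is $t_j-c_j$ times a polynomial that does not vanish at $c$. So the lowest-order part of $u^\beta$ at $c$ is a nonzero scalar multiple of $(t-c)^\beta$.

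These are distinct monomials in $t-c$, of degree at most $D$. Hence every nontrivial linear combination of the $u^\beta$ is nonzero and has order at most $D$ at $c$. In particular the $u^\beta$ are linearly independent. They therefore span $V$, and $\Phi$ is such a combination. ∎

For an $N$-element subset $J\subseteq\{1,\dots,s\}$, let $e_J(t)$ be the vector of the $N$ elementary symmetric polynomials in the variables $t_j$, $j\in J$. Its entries are the non-leading coefficients of $\prod_{j\in J}(T+t_j)$. Put
$$p_J=e_J(c)\in k^N .$$
These $\binom sN$ points are distinct, since a polynomial determines its roots.

**Proposition.** *Every nonzero $f\in k[y_1,\dots,y_N]$ satisfies*
$$\sum_J\operatorname{ord}_{p_J}f\ \le\ \binom{s-1}{N-1}\deg f .$$
*In particular, if $f$ has order at least $m$ at every $p_J$, then $\deg f\ge ms/N$.*

*Proof.* Consider
$$\Phi(t)=\prod_J f\big(e_J(t)\big).$$
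Monic polynomials over $k$ split, so each map $e_J\colon k^s\to k^N$ is onto. Thus no factor is zero, and $\Phi\ne0$. Permuting the variables permutes the factors, so $\Phi$ is symmetric. Each index $i$ belongs to $\binom{s-1}{N-1}$ of the sets $J$. The corresponding factors have degree at most $\deg f$ in $t_i$, because the entries of $e_J$ have degree at most $1$ in $t_i$. The Lemma now gives
$$\sum_J\operatorname{ord}_{p_J}f\ \le\ \operatorname{ord}_c\Phi\ \le\ \binom{s-1}{N-1}\deg f .$$
The last assertion follows from $\binom sN=\frac sN\binom{s-1}{N-1}$. ∎

*Proof of the Theorem.* Choose $s\ge N$ with $\binom sN\le n<\binom{s+1}N$. The forms of degree $s-N+1$ make up a space of dimension $\binom{s+1}{N}>n$. So every set $X$ of $n$ points satisfies $\alpha(I_X)+N-1\le s$, and it suffices to show that
$$\alpha(I_X^{(m)})\ \ge\ ms/N. \tag{$*$}$$

Regard $k^N$ as the standard affine chart of $\mathbb P^N_k$, and let $x=(x_1,\dots,x_n)\in(k^N)^n$. For a polynomial $f$ of degree less than $ms/N$, require that each $f(x_i+y)$ have no term of degree less than $m$. This is a homogeneous linear system in the coefficients of $f$. The entries of its matrix $M_m(x)$ are polynomials in $x$.

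Let $U_m$ be the set of tuples $x$ of distinct points for which the only solution is $f=0$. It has three properties.

1. *It is open in $(\mathbb P^N_k)^n$ and stable under reordering the points.* Indeed, full column rank of $M_m(x)$ means that some minor of that size is nonzero.
2. *Inequality $(*)$ holds on $U_m$.* A nonzero form in $I_X^{(m)}$ of degree less than $ms/N$ would dehomogenize to a nonzero solution.
3. *The intersection $\bigcap_m U_m$ is nonempty.* By the Proposition, it contains every tuple of $n$ distinct points of $k^N$ that includes all the $p_J$.

The map $x\mapsto x_1+\dots+x_n$ from $(\mathbb P^N_k)^n$ onto the Chow variety is closed, and its fibres are the orbits under reordering. So the images of the $U_m$ are open. They have a common point, and they are dense because the Chow variety is irreducible. On their intersection $(*)$ holds for all $m$. This proves the Theorem for very general points.

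Finally, since $U_m\neq\varnothing$, some minor of $M_m$ that uses all the columns is a nonzero polynomial. It stays nonzero at the algebraically independent coordinates $z_{ij}/z_{i0}$, $1\le j\le N$. So $(*)$ also holds for the generic points, for every $m$. ∎

## 3. Remarks

**Comparison with earlier proofs.** The proofs in [FMX], [HS] and [DH] all use, as ours does, the fact that the rank of a matrix cannot increase under specialization. The table lists their other main ingredients.

| Proof | Other main ingredients |
|---|---|
| [FMX] | Krull specialization of ideals; generic Hilbert functions; the initial degree of a star configuration; the limit $\lim_m\alpha(I^{(m)})/m$; the star configuration estimate, proved in [BH] by a descent nested inside an induction on dimension |
| [HS] | A model over a finitely generated $\mathbb Z$-algebra and Chevalley's theorem; the Frobenius decomposition; Hasse derivatives; a growth lemma for $\alpha(I^{(m)})$; a limit over powers of $p$ |
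| [DH] | Reduction modulo $p$ preserving a Hilbert function; Hilbert series of Frobenius powers; Emsalem–Iarrobino duality; a limit over powers of $p$ |
| This note | Dimension counting and one product |

Here each $m$ is handled directly, and $\alpha(I_X)$ is never computed. One explicit configuration lies in all the sets $U_m$, so countable fields need no separate treatment.

**Sharpness.** Let $\ell_j=\sum_{i=0}^N(-c_j)^{N-i}y_i$, where $y_0=1$. Then $\ell_j(p_J)=\prod_{i\in J}(c_i-c_j)$, which vanishes exactly when $j\in J$. So the $p_J$ form the star configuration of the $s$ hyperplanes $\ell_j=0$, and every product of the $\ell_j$ gives equality in the Proposition. The Proposition allows unequal multiplicities, in analogy with the multiplicity Schwartz–Zippel lemma for grids [DKSS, Lemma 8].

**The geometry behind the product.** This remark is motivation and is not used above. The Lemma expresses the classical identification $\operatorname{Sym}^s\mathbb P^1=\mathbb P^s$, with the $u_j$ as affine coordinates. Multiplication of binary forms is a finite map $\mathbb P^N\times\mathbb P^{s-N}\to\mathbb P^s$ of degree $\binom sN$, and $\Phi$ is the norm of $f$ along this map. In these terms, the Theorem comes from the fact that a hypersurface in $\mathbb P^s$ has multiplicity at most its degree at a single point.

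## References

[BGHN] S. Bisui, E. Grifo, H. T. Hà and T. T. Nguyễn, *Chudnovsky's conjecture and the stable Harbourne–Huneke containment*, Trans. Amer. Math. Soc. Ser. B 9 (2022), 371–394.

[BH] C. Bocci and B. Harbourne, *Comparing powers and symbolic powers of ideals*, J. Algebraic Geom. 19 (2010), 399–417.

[BN] S. Bisui and T. T. Nguyễn, *Chudnovsky's conjecture and the stable Harbourne–Huneke containment for general points*, J. Algebra 649 (2024), 245–269.

[Ch] G. V. Chudnovsky, *Singular points on complex hypersurfaces and multidimensional Schwarz lemma*, Séminaire de Théorie des Nombres, Paris 1979–80, Progr. Math. 12, Birkhäuser, 1981, 29–69.

[DH] T. H. Dinh and T. H. Hà, *Frobenius dilation of Hilbert functions, Demailly's conjecture, and varieties of powers*, arXiv:2609.06767 (2026).

[DKSS] Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, *Extensions to the method of multiplicities, with applications to Kakeya sets and mergers*, arXiv:0901.2529 (2009).

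[DT] M. Dumnicki and H. Tutaj-Gasińska, *A containment result in $\mathbb P^n$ and the Chudnovsky conjecture*, Proc. Amer. Math. Soc. 145 (2017), 3689–3694.

[FMX] L. Fouli, P. Mantero and Y. Xie, *Chudnovsky's conjecture for very general points in $\mathbb P^N_k$*, J. Algebra 498 (2018), 211–227; arXiv:1604.02217.

[HS] T. H. Hà and A. Sivakumar, *Polynomial interpolation and the Waldschmidt constant of points in projective space*, arXiv:2608.16040 (2026).

[PS] P. Pokora and T. Szemberg, *Demailly's inequality for finite sets of points in positive characteristic*, arXiv:2609.16337 (2026).
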